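\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{\bf Definition}

\newcommand{\dbG}{\mathbb G}
\newcommand{\dbZ}{\mathbb Z}
\newcommand{\dbR}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rhat}{\widehat R}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\orth}{orth}

\begin{document}

\title[Property $(T)$ for Kac-Moody groups over rings]
{A short proof of property $(T)$ for Kac-Moody groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kac-Moody groups, property (T)}

\begin{abstract}
Ershov and Rall proved that a Kac-Moody group of indecomposable $2$-spherical type
and rank at least $2$ over a finitely generated commutative ring has property $(T)$
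if the residue fields of the ring are large enough and certain small integers are
invertible. We give a short proof which uses only the defining relations and the
spectral theorem, and does not assume property $(T)$ or relative property $(T)$ for
any group. The bound we obtain for the residue fields is smaller, and it depends on
the valency of the Dynkin diagram instead of its size.
\end{abstract}

\maketitle

\section{Introduction}

A generalized Cartan matrix $A$ and a commutative ring $R$ determine a Kac-Moody
group $\dbG_A(R)$, given by a presentation of Tits~\cite{Ti}. For $2$-spherical $A$
and a large finite field $R$, Dymara and Januszkiewicz~\cite{DJ} derived Kazhdan's
property $(T)$ from actions on buildings. Ershov and Rall~\cite{ER} used algebraic
methods to reach finitely generated rings. Their main result is the following.

\begin{Theorem}[{\cite[Theorem~1.1]{ER}}]\label{thm:ER}
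Let $A=(a_{ij})$ be an indecomposable $2$-spherical generalized Cartan matrix of size
$d\geq 2$, and put $M=\max_{i\neq j}|a_{ij}|$. For $M=1,2,3$ let $n$ be $(2d-2)^2$,
$3(2d-2)^4$, $188(2d-2)^{16}$, respectively. Let $R$ be a finitely generated
commutative ring in which $M!$ is invertible and every proper ideal has index at
least $n$. Then $\dbG_A(R)$ has property $(T)$.
\end{Theorem}

The aim of this paper is to give a simpler, self-contained proof. The argument yields
somewhat more.

\begin{Theorem}\label{thm:main}
Let $A$ and $M$ be as above, and let $k=\max_i\#\{j\neq i: a_{ij}\neq 0\}$. Put
\begin{itemize}
\item[(i)] $q=k^2+1$ if $M=1$;
\item[(ii)] $q=2k^2+1$ if $M=2$;
\item[(iii)] $q=4k^4+1$ if $M=3$.
\end{itemize}
Let $R$ be a finitely generated commutative ring in which every proper ideal has index
at least $q$, and assume that $2$ is invertible in $R$ if $M\geq 2$. Then $\dbG_A(R)$
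has property $(T)$.
\end{Theorem}

Since $1\leq k\leq d-1$, we have $q\leq n$ in each case, so Theorem~\ref{thm:main}
contains Theorem~\ref{thm:ER}.

The proof in \cite{ER} applies the almost orthogonality criterion of \cite{EJ} to a
specially constructed generating family of up to $2d-1$ root subgroups. That this
family generates is shown by induction on the Dynkin diagram, using a generation
theorem for the positive unipotent subgroup. The orthogonality constants are bounded by
repeatedly passing to Hilbert-Schmidt operators. Finally, relative property $(T)$ for
root subgroups is deduced from property $(T)$ for the Steinberg groups of rank $2$,
which is imported from the memoir \cite{EJK}.

None of these inputs is assumed here. We work with the subgroups $U^+$ and $U^-$
generated by the simple root subgroups and by their opposites, and proceed in three
steps.
\begin{itemize}
\item[(1)] Each root subgroup has relative property $(T)$. This comes from a
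disjointness argument for one norm on the dual group of $R$. No induction on the
generators of $R$ is needed.
\item[(2)] The groups $U^\pm$ have relative property $(T)$, because simple root
subgroups are almost orthogonal.
\item[(3)] Each rank one subgroup normalizes the corresponding unipotent radicals in
$U^+$ and $U^-$. This forces it to fix the bottom of the spectrum of one operator
built from $U^+$ and $U^-$, and so produces an invariant vector.
\end{itemize}
Step (3) replaces both the special generating family and the passage from relative
property $(T)$ to property $(T)$ in rank $2$.

Each step has predecessors. Step (1) follows the method of Burger~\cite{Bu},
Shalom~\cite{Sh1} and Kassabov~\cite{Ka1}, who treated $EL_2(R)\ltimes R^2$, and of
Neuhauser~\cite{Ne}, who treated the symmetric square. Our norm takes the place of
their valuations. The use of invariant means in this context is standard; see
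\cite{CT}. The criterion in step (2) is a form of the one developed in
\cite{DJ,EJ,Ka2}. The orthogonality constant in type $A_2$ was bounded in
\cite[Corollary~4.7]{EJ}. Caprace and Kassabov~\cite[\S 3]{CK} later improved on
\cite{ER} by an elementary argument with spectral measures, for groups which include
the unipotent groups of types $A_2$ and $B_2$ and the central quotient of that of type
$G_2$. Case~1 in our proof of Proposition~\ref{prop:orth} treats the same groups, and we
claim no novelty for that estimate. Step (3) is a spectral version of an idea of
Shalom~\cite[\S 4]{Sh2}, developed by Mimura~\cite{Mi}: in an affine isometric action, a
closest pair of fixed points of two subgroups which generate the group is fixed by
their common normalizer. Our version needs no affine actions or limits of actions.

\vskip .1cm
{\bf Organization:} The relations we need are listed in \S~2. Two general criteria,
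which carry out steps (2) and (3), are proved in \S~3. Step (1) occupies \S~4,
orthogonality constants are estimated in \S~5, and the pieces are assembled in \S~6.

\vskip .1cm
{\bf Convention:} Rings have $1$, representations are unitary, and
$[g,h]=g^{-1}h^{-1}gh$. From now on $A$ is an indecomposable $2$-spherical generalized
Cartan matrix of size $d\geq 2$, and $R$ is a finitely generated commutative ring. In
particular, $R$ is countable and Noetherian.

\section{Preliminaries on Kac-Moody groups}

\subsection{Roots and relations}
Let $\alpha_1,\ldots,\alpha_d$ be the simple roots. The Weyl group is generated by the
reflections $s_i:\alpha_j\mapsto\alpha_j-a_{ij}\alpha_i$, and the set $\Phi$ of (real)
roots is the union of the orbits of the simple roots. We call $i\neq j$
{\it adjacent} if $a_{ij}\neq 0$. By our assumptions on $A$, every index is adjacent to
some other index, and $a_{ij}a_{ji}\leq 3$ for $i\neq j$. The set
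$\Phi_{ij}=\Phi\cap(\dbZ\alpha_i+\dbZ\alpha_j)$ is a finite root system with base
$\{\alpha_i,\alpha_j\}$. Its type is $A_1\times A_1$, $A_2$, $B_2$ or $G_2$ according as
$a_{ij}a_{ji}$ is $0$, $1$, $2$ or $3$. We write $\Phi_{ij}^+$ for its positive roots.

The countable group $\dbG_A(R)$ has generators $x_\gamma(r)$, where $\gamma\in\Phi$ and
$r\in R$. Its full presentation can be found in \cite{Ti} or \cite[\S 2.2]{ER}. We use
only the following relations.
\begin{itemize}
\item[(R1)] $x_\gamma(r+u)=x_\gamma(r)x_\gamma(u)$.
\item[(R2)] Linearly independent $\gamma,\delta\in\Phi_{ij}$ satisfy Chevalley's
commutator formula for $\Phi_{ij}$:
\[
[x_\gamma(r),x_\delta(u)]=\prod_{a,b\geq 1,\ a\gamma+b\delta\in\Phi_{ij}}
x_{a\gamma+b\delta}(C_{ab\gamma\delta}\,r^au^b).
\]
\item[(R3)] $\tilde s_i\,x_\gamma(r)\,\tilde s_i^{-1}=x_{s_i\gamma}(\pm r)$, where
$\tilde s_i=x_{\alpha_i}(1)x_{-\alpha_i}(-1)x_{\alpha_i}(1)$ and the sign does not
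depend on $r$.
\end{itemize}
The subgroups $X_\gamma=x_\gamma(R)$ are the {\it root subgroups}. By (R3), the groups
$X_{\pm\alpha_1},\ldots,X_{\pm\alpha_d}$ generate $\dbG_A(R)$.

\subsection{The relations in rank $2$}\label{sec:rank2}
Suppose that $c=a_{ij}a_{ji}$ is nonzero; then $c\leq M$. Let $\{\alpha,\beta\}$ be any
base of $\Phi_{ij}$, with $\alpha$ long. The corresponding positive roots are $\beta$,
the roots $\alpha+l\beta$ for $0\leq l\leq c$, and, when $c=3$, the root
$2\alpha+3\beta$. Put
\[
x_l(r)=x_{\alpha+l\beta}(\pm r),\qquad y(r)=x_\beta(r),\qquad
z(r)=x_{2\alpha+3\beta}(\pm r),
\]
where $z$ is understood to be trivial if $c<3$. Denote the images of these homomorphisms
by $X_l$, $Y$ and $Z$, and let
\[
N=\la X_0,\ldots,X_c,Z\ra,\qquad U=\la N,Y\ra.
\]
For a suitable choice of signs, Chevalley's formulas (listed in \cite[\S 2.3]{ER}) give
the following.
\begin{itemize}
\item[(C1)] $Z$ is central in $U$, and $N/Z$ is abelian.
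\item[(C2)] $y(u)^{-1}x_l(r)y(u)\in\prod_{m=l}^{c}x_m\bigl(\binom ml u^{m-l}r\bigr)\,Z$.
\item[(C3)] If $c=3$, then $X_0$ commutes with $X_1$ and $X_2$, and
$[x_3(r),x_0(u)]=z(ru)$.
\end{itemize}
Thus $N$ is normal in $U$, and there is an epimorphism
\begin{equation}\label{eq:nu}
\nu:R^{c+1}\to N/Z,\qquad \nu(r_0,\ldots,r_c)=x_0(r_0)\cdots x_c(r_c)Z.
\end{equation}
Conjugation by $y(u)$ is induced by an $R$-linear automorphism of $R^{c+1}$ which takes
$(1,0,\ldots,0)$ to $(1,u,\ldots,u^c)$.

\section{Property $(T)$}

In this section $G$ is any countable group. A sequence $(v_n)$ of unit vectors in a
representation $V$ of $G$ is {\it almost invariant} if $\|gv_n-v_n\|\to 0$ for every
$g\in G$. The group $G$ has {\it property $(T)$} if every representation containing such
a sequence has a nonzero invariant vector; see \cite[Chapter~1]{BHV}.

For a subgroup $H$, let $P_H$ be the orthogonal projection onto the space $V^H$ of
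$H$-invariant vectors, and let $Q_H=1-P_H$. If a subgroup $K$ normalizes $H$, then $P_H$
commutes with $K$, and $P_{KH}=P_KP_H$.

\begin{Definition}
A subset $B$ of $G$ is {\it rigid} if $\sup_{g\in B}\|gv_n-v_n\|\to 0$ for every almost
invariant sequence $(v_n)$ in every representation of $G$.
\end{Definition}

This is relative property $(T)$ for the pair $(G,B)$. Finite sets are rigid, and
rigidity passes to subsets, inverses and finite products, hence also to conjugates.
Since $P_Hv$ lies in the closed convex hull of $Hv$, we have
\[
\|Q_Hv\|\leq\sup_{h\in H}\|hv-v\|\leq 2\|Q_Hv\|.
\]
So a subgroup $H$ is rigid if and only if $Q_Hv_n\to 0$ for every almost invariant
sequence.

\begin{Definition}
The {\it orthogonality constant} $\orth(H,K)$ of two subgroups is the supremum of
$\|P_HP_K\|$ over all representations of $\la H,K\ra$ without nonzero invariant vectors.
\end{Definition}

\begin{Lemma}\label{lem:sum}
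If orthogonal projections $P_1,\ldots,P_m$ satisfy $\|P_iP_j\|\leq\eps$ for $i\neq j$,
then $\|\sum P_i\|\leq 1+(m-1)\eps$.
\end{Lemma}

\begin{proof}
We have $\sum P_i=\sigma\sigma^*$, where $\sigma:\bigoplus P_iV\to V$ is the summation
map. For $v_i\in P_iV$,
\[
\Bigl\|\sum v_i\Bigr\|^2\leq\sum\|v_i\|^2+\eps\sum_{i\neq j}\|v_i\|\|v_j\|
\leq(1+(m-1)\eps)\sum\|v_i\|^2.\qedhere
\]
\end{proof}

The first criterion is well known, and we include its short proof.

\begin{Proposition}\label{prop:angle}
Let $H_1,\ldots,H_d$ be rigid subgroups of $G$, each of which commutes with all but at
most $k$ of the others. Suppose that $\orth(H_i,H_j)\leq\eps<1/k$ for every
non-commuting pair with $i\neq j$. Then $H=\la H_1,\ldots,H_d\ra$ is rigid.
\end{Proposition}

\begin{proof}
Write $Q_i=Q_{H_i}$ and $\Delta=\sum Q_i$. If $H_i$ and $H_j$ commute, then
$Q_iQ_j\geq 0$. Otherwise consider $D=Q_i+Q_j$. It vanishes on $V^{\la H_i,H_j\ra}$, and
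by Lemma~\ref{lem:sum} it is at least $1-\eps$ on the orthogonal complement. Hence
$D^2\geq(1-\eps)D$, that is, $Q_iQ_j+Q_jQ_i\geq-\eps(Q_i+Q_j)$. Summing over all pairs
gives $\Delta^2\geq(1-k\eps)\Delta$. So the spectrum of $\Delta$ misses $(0,1-k\eps)$.
As $\ker\Delta=V^H$, we obtain
\[
(1-k\eps)\|Q_Hv\|^2\leq\la\Delta v,v\ra=\sum\|Q_iv\|^2\qquad\mbox{for all }v\in V,
\]
and the result follows.
\end{proof}

The second criterion is step (3).

\begin{Proposition}\label{prop:opposite}
Let $U^+$ and $U^-$ be rigid subgroups of $G$. For $1\leq i\leq d$, let $H_i^\pm$ and
$N_i^\pm$ be subgroups of $U^\pm$, and put $L_i=\la H_i^+,H_i^-\ra$. Assume that
\begin{itemize}
\item[(a)] $L_i$ normalizes $N_i^+$ and $N_i^-$, and $U^\pm=H_i^\pm N_i^\pm$, for every $i$;
\item[(b)] $G=\la N_i^+,N_i^-\ra$ for every $i$;
\item[(c)] $G=\la L_1,\ldots,L_d\ra$.
\end{itemize}
Then $G$ has property $(T)$.
\end{Proposition}

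\begin{proof}
Let $V$ be a representation with an almost invariant sequence $(v_n)$. Put
\[
S=Q_{U^+}+Q_{U^-},\qquad S_i=Q_{N_i^+}+Q_{N_i^-},
\]
so that $S\geq S_i\geq 0$. Fix $i$. By (a), $S_i$ commutes with $L_i$, so its spectral
subspace $V_\delta$ for the interval $[0,\delta]$ is $L_i$-invariant.

We claim that $V_\delta\subseteq V^{L_i}$ for some $\delta>0$. If not, then for every $n$
one of the groups $H_i^\pm$ acts non-trivially on $V_{1/n}$. Hence $V_{1/n}$ contains a
unit vector $w_n$ orthogonal to $V^{H_i^+}$ or to $V^{H_i^-}$. Since
$\la S_iw_n,w_n\ra\leq 1/n$, we have $\|gw_n-w_n\|\to 0$ for all $g\in N_i^+\cup N_i^-$,
and thus for all $g\in G$ by (b). But $H_i^+$ and $H_i^-$ are rigid, so both
$Q_{H_i^+}w_n$ and $Q_{H_i^-}w_n$ tend to $0$. This is a contradiction.

Choose one $\delta>0$ that works for all $i$. Then
\[
\la Sv,v\ra\geq\la S_iv,v\ra\geq\delta\|v\|^2\qquad\mbox{whenever }v\perp V^{L_i}.
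\]
The projections $P_{U^\pm}=P_{H_i^\pm}P_{N_i^\pm}$ preserve $V^{L_i}$, because the first
factor is the identity on $V^{L_i}$ and the second commutes with $L_i$. So the
self-adjoint operator $S$ preserves $V^{L_i}$ and its orthogonal complement. It follows
that the spectral subspace of $S$ for $[0,\delta)$ lies in $V^{L_i}$ for every $i$, and
hence in $V^G$ by (c). This subspace is nonzero, since the rigidity of $U^\pm$ gives
$\la Sv_n,v_n\ra\to 0$.
\end{proof}

\section{Relative property $(T)$ for root subgroups}

The goal of this section is the following result.

\begin{Proposition}\label{prop:rigid}
Assume that $M=1$ or that $2$ is invertible in $R$. Then every root subgroup of
$\dbG_A(R)$ is rigid.
\end{Proposition}

The compact group $\Rhat=\mathrm{Hom}(R,\dbR/\dbZ)$ is an $R$-module via
$(r\chi)(u)=\chi(ru)$. Fix a finite set $F$ which generates the ring $R$ and contains
$2$. Let $\|\cdot\|$ denote the distance to $0$ in $\dbR/\dbZ$, and define
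\[
|\chi|=\sup\{2^{-n}\|\chi(t_1\cdots t_n)\|: n\geq 0,\ t_1,\ldots,t_n\in F\}.
\]
This function is continuous, even and subadditive. It vanishes only at $0$, because the
products $t_1\cdots t_n$ generate $(R,+)$. By definition,
$|\chi|=\max\{\|\chi(1)\|,\frac12\max_{t\in F}|t\chi|\}$. If $|\chi|\leq\frac14$, then
$\|\chi(1)\|=\frac12\|\chi(2)\|\leq\frac12|2\chi|$. Therefore
\begin{equation}\label{eq:double}
\mbox{if $|\chi|\leq\tfrac14$, then $|t\chi|=2|\chi|$ for some $t\in F$.}
\end{equation}

By a {\it mean at $0$} on $\Rhat^m$ we mean a finitely additive probability measure on
the Borel sets which gives mass $1$ to every open neighborhood of $0$. A condition holds
{\it almost surely} if it holds on a set of mass $1$. We shall only ever combine finitely
many such conditions.

\begin{Lemma}\label{lem:shear}
Let $\mu$ be a mean at $0$ on $\Rhat^2$ which is invariant under the shears
$(\psi,\chi)\mapsto(\psi+u\chi,\chi)$ for all $u\in R$. Then $|\psi|\geq 4|\chi|$ almost
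surely.
\end{Lemma}

\begin{proof}
Fix $m\geq 1$, and let $\Omega=\{\chi:|\chi|<2^{-m-3}\}$. For $\chi\in\Omega$, repeated
use of \eqref{eq:double} gives $t_1,\ldots,t_{m+2}\in F$ with
$|t_1\cdots t_j\chi|=2^j|\chi|$ for all $j\leq m+2$. The elements
$u_j=t_1\cdots t_{j+2}$, $1\leq j\leq m$, then satisfy
\begin{equation}\label{eq:far}
|u_j\chi-u_l\chi|\geq 8|\chi|\qquad\mbox{for }j\neq l.
\end{equation}
Only finitely many tuples $(u_1,\ldots,u_m)$ arise. So $\Omega$ can be partitioned into
finitely many Borel sets $C$, on each of which one tuple satisfies \eqref{eq:far}.

Let $B=\{(\psi,\chi):|\psi|<4|\chi|\}$. By \eqref{eq:far}, the shears by
$u_1,\ldots,u_m$ move $B\cap(\Rhat\times C)$ to $m$ pairwise disjoint subsets of
$\Rhat\times C$. Hence $\mu(B\cap(\Rhat\times C))\leq\mu(\Rhat\times C)/m$. Summing over
$C$ and using $\mu(\Rhat\times\Omega)=1$, we get $\mu(B)\leq 1/m$. Since $m$ was
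arbitrary, $\mu(B)=0$.
\end{proof}

\begin{Lemma}\label{lem:abelian}
Let $c\in\{1,2\}$ be invertible in $R$. Let $x_0,\ldots,x_c,y$ be homomorphisms from
$(R,+)$ to a countable group $G$ which satisfy {\rm (C1)} and {\rm (C2)} with $Z=1$.
Suppose that some $w\in G$ satisfies $wx_l(r)w^{-1}=x_{c-l}(\pm r)$ for all $l$ and $r$,
with signs independent of $r$. Then $N=X_0\cdots X_c$ is rigid in $G$.
\end{Lemma}

\begin{proof}
Let $(v_n)$ be an almost invariant sequence. The group $R^{c+1}$ acts through the map
$\nu$ of \eqref{eq:nu}. By the spectral theorem for abelian groups
\cite[Theorem~D.3.1]{BHV}, there is a unique projection-valued measure $E$ on
$\Rhat^{c+1}$ such that $\nu(a)=\int e^{2\pi i\chi(a)}\,dE(\chi)$ for all $a\in R^{c+1}$.
Moreover, $E(\{0\})=P_N$. Take any non-principal ultrafilter $\omega$ and put
\[
\mu_n(B)=\la E(B)v_n,v_n\ra,\qquad \mu(B)=\lim_\omega\mu_n(B).
\]
For each $a$ we have $\int|e^{2\pi i\chi(a)}-1|^2\,d\mu_n=\|\nu(a)v_n-v_n\|^2\to 0$. By
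Chebyshev's inequality, $\mu$ is a mean at $0$.

Suppose that conjugation by $g\in G$ is induced by an automorphism of $R^{c+1}$. By the
uniqueness of $E$, conjugation by $g$ transforms $E$ by the dual automorphism. This
changes each $\mu_n(B)$ by at most $2\|gv_n-v_n\|$, so it preserves $\mu$. Taking $g=w$
and $g=y(u)$, we see that $\mu$ is invariant under a flip
$(\chi_0,\ldots,\chi_c)\mapsto(\pm\chi_c,\ldots,\pm\chi_0)$ and under the maps
\begin{align*}
(\chi_0,\chi_1)&\mapsto(\chi_0+u\chi_1,\ \chi_1)&&\mbox{if }c=1,\\
(\chi_0,\chi_1,\chi_2)&\mapsto(\chi_0+u\chi_1+u^2\chi_2,\ \chi_1+2u\chi_2,\ \chi_2)
&&\mbox{if }c=2.
\end{align*}
Since $c$ is invertible, Lemma~\ref{lem:shear} applies to the last two coordinates.
Together with the flip it shows that, almost surely,
\begin{equation}\label{eq:dominate}
|\chi_{c-1}|\geq 4|\chi_c|\qquad\mbox{and}\qquad|\chi_1|\geq 4|\chi_0|.
\end{equation}
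For $c=1$ this forces $\chi_0=\chi_1=0$. For $c=2$, invariance under the map with $u=1$
turns the second inequality into $|\chi_1+2\chi_2|\geq 4|\chi_0+\chi_1+\chi_2|$. By
\eqref{eq:dominate}, the left side is at most $\frac32|\chi_1|$ and the right side is at
least $2|\chi_1|$. Hence $\chi_1=0$, and then $\chi_0=\chi_2=0$, almost surely.

In both cases $\lim_\omega\|P_Nv_n\|^2=\mu(\{0\})=1$. As $\omega$ was arbitrary,
$Q_Nv_n\to 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
By (R3) it is enough to treat simple roots. Each of them belongs to a pair
$\{\alpha,\beta\}$ of adjacent simple roots, and we use the notation of
\S~\ref{sec:rank2} for this pair. Let $\tilde s_\alpha$ and $\tilde s_\beta$ be the
corresponding elements from (R3). Since $X_\alpha=X_0$ and $\tilde s_\alpha$ conjugates
$X_\beta$ to $X_1$, it suffices to show that $X_0$ and $X_1$ are rigid. For $c\leq 2$
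this is Lemma~\ref{lem:abelian} with $w=\tilde s_\beta$.

Let $c=3$. By (C1) and (C3), the triple $(x_3,z,x_0)$ satisfies the relations required
of $(x_0,x_1,y)$ when $c=1$, and $\tilde s_\alpha$ interchanges $X_3$ and $Z$. So $X_3Z$
is rigid by Lemma~\ref{lem:abelian}, and so is
$X_0=\tilde s_\beta X_3\tilde s_\beta^{-1}$. For $u=\pm1$, relation (C2) shows that the
elements $x_1(ur)x_2(r)$, $r\in R$, lie in the rigid set $X_0\,y(u)^{-1}X_0\,y(u)X_3Z$.
Since
\[
x_1(2r)=x_1(r)x_2(r)\bigl(x_1(-r)x_2(r)\bigr)^{-1}
\]
and $2$ is invertible, $X_1$ is rigid as well.
\end{proof}

\section{Orthogonality constants in rank $2$}

In this section $q$ is a positive integer such that every proper ideal of $R$ has index
at least $q$. Put
\[
\eps_1=(1/q)^{1/2},\qquad\eps_2=(2/q)^{1/2},\qquad\eps_3=(4/q)^{1/4}.
\]
We keep the notation of \S~\ref{sec:rank2} and write $X=X_0$. The only properties of $U$
that we use are (C1)--(C3).

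\begin{Proposition}\label{prop:orth}
In every representation of $U$ without nonzero invariant vectors we have
$\|P_XP_Y\|\leq\eps_c$. If $\eps_c<1$, then $U=\la X,Y\ra$ and $\orth(X,Y)\leq\eps_c$.
\end{Proposition}

The next lemma lets us work with one maximal ideal at a time.

\begin{Lemma}\label{lem:local}
Let $\Gamma$ be a group, and let $\nu:R^m\to\Gamma$ be a homomorphism such that
$\nu(IR^m)$ is normal for every ideal $I$. Let $V$ be a representation of $\Gamma$ with
$V^{\nu(R^m)}=0$. Then $V$ is an orthogonal sum of subrepresentations $V'$, each of which
admits a maximal ideal $\fm$ such that $(V')^{\nu(rR^m)}=0$ for all $r\notin\fm$.
\end{Lemma}

\begin{proof}
By Zorn's lemma, it is enough to find one nonzero such $V'$ when $V\neq 0$. Since $R$ is
Noetherian, there is an ideal $I$ which is maximal subject to $V'=V^{\nu(IR^m)}\neq 0$.
It is proper, so it lies in a maximal ideal $\fm$. Let $r\notin\fm$. A vector of $V'$
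fixed by $\nu(rR^m)$ is fixed by $\nu((I+rR)R^m)$, so it is zero by the choice of $I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orth}]
Let $V$ be a representation of $U$ with $V^U=0$. It is the sum of the subrepresentations
\[
V^N,\qquad V_1=V^Z\cap(V^N)^\perp,\qquad V_2=(V^Z)^\perp.
\]
On $V^N$ we have $P_Y=0$. Decompose $V_1$ by Lemma~\ref{lem:local}, applied to $U/Z$ and
the map \eqref{eq:nu}. Decompose $V_2$ by the same lemma, applied to $U$ and $z:R\to U$.
It suffices to bound $\|P_XP_Y\|$ on one summand $V'$, with maximal ideal $\fm$. All
operators below are restricted to $V'$.

Choose $u_1,\ldots,u_q\in R$ which are pairwise incongruent modulo $\fm$. Let $P_j$ be
the projection onto the vectors fixed by $y(u_j)^{-1}Xy(u_j)$. Then $P_YP_jP_Y=P_YP_XP_Y$
for every $j$, whence
\begin{equation}\label{eq:average}
\|P_XP_Y\|^2=\|P_YP_XP_Y\|\leq\frac1q\,\|P_1+\cdots+P_q\|.
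\end{equation}

{\it Case 1: $V'\subseteq V_1$.} The $P_j$ commute because $N/Z$ is abelian. Modulo $Z$,
the group $y(u_j)^{-1}Xy(u_j)$ is the image under $\nu$ of $R\cdot(1,u_j,\ldots,u_j^c)$.
The sum of any $c+1$ of these submodules contains $DR^{c+1}$, where $D\notin\fm$ is the
Vandermonde determinant of the corresponding $u_j$. So the product of any $c+1$ distinct
projections $P_j$ is zero, and therefore $\|\sum P_j\|\leq c$. By \eqref{eq:average},
$\|P_XP_Y\|^2\leq c/q$. This proves the norm bound for $c\leq 2$, where $V_2=0$. For
$c=3$ we may assume that $q\geq 4$, since otherwise $\eps_3>1$, and then
$3/q\leq\eps_3^2$.

{\it Case 2: $c=3$ and $V'\subseteq V_2$.} Let $j\neq l$, and put $u=u_j-u_l$ and
$x'(r)=y(u)^{-1}x_0(r)y(u)$. By (C1)--(C3),
\[
[x'(r),x_0(t)]=z(u^3rt).
\]
So the triple $(x',\ r\mapsto z(u^3r),\ x_0)$ satisfies the relations required of
$(x_0,x_1,y)$ when $c=1$. As $u^3\notin\fm$, the group $z(u^3R)$ fixes no nonzero vector
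of $V'$. The case $c=1$, already proved, gives
$\|P_jP_l\|=\|P_{x'(R)}P_X\|\leq q^{-1/2}$. By Lemma~\ref{lem:sum} and
\eqref{eq:average},
\[
\|P_XP_Y\|^2\leq q^{-1}+q^{-1/2}\leq\eps_3^2.
\]

Finally, suppose that $\eps_c<1$. By the norm bound, in any representation of $U$ a
vector fixed by $X$ and $Y$ is fixed by $U$. Applying this to the indicator function of
the trivial coset in $\ell^2(U/\la X,Y\ra)$, we get $U=\la X,Y\ra$. The norm bound now
says that $\orth(X,Y)\leq\eps_c$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\dbG_A(R)$. We apply Proposition~\ref{prop:opposite} to the subgroups
\begin{gather*}
H_i^\pm=X_{\pm\alpha_i},\qquad U^\pm=\la H_1^\pm,\ldots,H_d^\pm\ra,\\
N_i^\pm=\la X_{\pm\gamma}:\gamma\in\Phi_{ij}^+\setminus\{\alpha_i\}
\mbox{ for some }j\neq i\ra.
\end{gather*}

The value of $q$ in the theorem ensures that $\eps_c\leq\eps_M<1/k$ for
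$1\leq c\leq M$. If $i\neq j$ are not adjacent, then $H_i^+$ and $H_j^+$ commute by (R2).
If they are adjacent, Proposition~\ref{prop:orth} shows that
$\orth(H_i^+,H_j^+)\leq\eps_M$ and that $\la H_i^+,H_j^+\ra$ contains $X_\gamma$ for all
$\gamma\in\Phi_{ij}^+$. Hence $N_i^+\subseteq U^+$, and $U^+$ is rigid by
Propositions~\ref{prop:rigid} and~\ref{prop:angle}. The same argument with the bases
$\{-\alpha_i,-\alpha_j\}$ shows that $N_i^-\subseteq U^-$ and that $U^-$ is rigid. It
remains to check the three conditions of Proposition~\ref{prop:opposite}.

(a) The set $\Phi_{ij}^+\setminus\{\alpha_i\}$ consists of the roots of $\Phi_{ij}$ with
positive $\alpha_j$-coefficient. If $\gamma$ is such a root, then so is every root
$a\gamma\pm b\alpha_i$ with $a,b\geq 1$. By (R2), both $H_i^+$ and $H_i^-$ normalize
$N_i^+$, and similarly $N_i^-$. Since $N_i^\pm$ contains $H_j^\pm$ for all $j\neq i$, we
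have $U^\pm=H_i^\pm N_i^\pm$.

(b) The group $\la N_i^+,N_i^-\ra$ contains $X_{\pm\alpha_j}$, and hence $\tilde s_j$,
for all $j\neq i$. Choose $j$ adjacent to $i$. Then
$s_j\alpha_i\in\Phi_{ij}^+\setminus\{\alpha_i\}$, so by (R3) this group also contains
$\tilde s_jX_{\pm s_j\alpha_i}\tilde s_j^{-1}=X_{\pm\alpha_i}$. Thus it equals $G$.

(c) As noted in \S~2, the subgroups $X_{\pm\alpha_1},\ldots,X_{\pm\alpha_d}$ generate $G$.

Therefore $G$ has property $(T)$.
\end{proof}

\end{document}
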